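\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{url}

\title{Schramm's convex packing theorem holds on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par \noindent \textbf{Proof.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inter}{int}

\begin{document}
\maketitle

\begin{abstract}
O.~Schramm proved that a planar triangulation can be realized by touching
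convex bodies whose shapes are prescribed up to homothety. A consequence,
conjectured by J.~Kratochv\'il, is that 4-connected planar triangulations are
contact graphs of homothetic triangles. D.~Gon\c{c}alves and B.~L\'ev\^eque
asked whether this extends to the torus. We answer positively, by proving a
toroidal version of Schramm's theorem for arbitrary convex bodies. When the
bodies are smooth and strictly convex, the packing is unique once one of its
two periods is chosen. The proof adapts the linear systems with signed sizes
that D.~Gon\c{c}alves used to represent 3-colorable planar graphs with
segments.
\end{abstract}

\section{Introduction}

A \emph{contact representation} of a graph assigns a compact convex set to
each vertex, so that the sets have disjoint interiors and two of them meet
exactly when their vertices are adjacent. P.~Koebe~\cite{K36} proved that
planar graphs have such representations with disks. O.~Schramm~\cite{S90}
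showed that disks play no special role. In his Convex Packing Theorem, each
inner vertex of a planar triangulation comes with its own convex shape, and is
represented by a homothetic copy of this shape. When the shapes have corners,
some copies may shrink to points and extra contacts may appear. When they are
smooth and strictly convex, the representation is unique once the three outer
sets are fixed~\cite{S91}. From Schramm's theorem, D.~Gon\c{c}alves,
B.~L\'ev\^eque and A.~Pinlou~\cite{GLP12} deduced a conjecture of
J.~Kratochv\'il: every 4-connected planar triangulation has a contact
representation with homothetic triangles. S.~Felsner, H.~Schrezenmaier and
R.~Steiner~\cite{FSS18} deduced a similar result for regular pentagons.

Homothety also makes sense in a flat torus, where a contact representation is
the same thing as a doubly periodic representation of the universal cover of
the graph. W.~Thurston~\cite{T79} proved that toroidal triangulations have such
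representations with disks (see also~\cite{CdV91}), and Schramm considered
periodic tilings by squares~\cite{S93}. These results rely on tools that are
specific to the two shapes, namely angle sums and extremal length, and we know
of no result for general shapes. In their study of toroidal Schnyder woods,
Gon\c{c}alves and L\'ev\^eque~\cite{GL14} asked whether Kratochv\'il's
conjecture extends to the torus. We show that it does. A toroidal triangulation
is \emph{essentially simple} if its universal cover is a simple graph, and
\emph{essentially 4-connected} if moreover this cover has no separating
triangle.

\begin{theorem}\label{thm:triangles}
Every essentially 4-connected toroidal triangulation has a contact
representation with homothetic triangles in a flat torus.
\end{theorem}

Separating triangles have to be excluded. Indeed, some planar triangulations
have no contact representation with homothetic triangles~\cite{GLP19}, and one
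of them can be glued into a face of any toroidal triangulation.

Theorem~\ref{thm:triangles} is a special case of our main result. Give each
vertex of a toroidal triangulation $T$ a convex body, its \emph{prototype}. A
\emph{packing} of $T$ is a doubly periodic contact representation of its
universal cover with homothets of the prototypes. In a \emph{weak packing}, as
in Schramm's theorem, points and extra contacts are allowed. The
\emph{multiplicity} of the prototypes is the largest number of their homothets
that can have disjoint interiors and a common point.

\begin{theorem}\label{thm:main}
Let $T$ be an essentially simple toroidal triangulation with arbitrary
prototypes, and let $\xi\in\RR^2$ be a non-zero vector.
\begin{enumerate}
\item[(1)] $T$ has a weak packing whose first period is $\xi$.
\item[(2)] If the multiplicity is 2, or if it is 3 and $T$ is essentially
4-connected, then $T$ has a packing whose first period is $\xi$.
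\item[(3)] If the prototypes are smooth and strictly convex, then up to
translation $T$ has exactly one oriented packing whose first period is $\xi$.
\end{enumerate}
\end{theorem}

Here \emph{oriented} means that the contacts around each body follow the
embedding of $T$. By~(3), the second period cannot be prescribed: the torus is
part of the unknown. This is a difficulty that the planar theorem does not
address. It applies to larger and larger parts of the universal cover, but it
does not say that a limit of these representations is periodic.

Our approach comes from the proof by Gon\c{c}alves~\cite{G25} that 3-colorable
planar graphs are intersection graphs of segments with three slopes, which
builds on ideas of Felsner~\cite{F09}. There, a tiling by homothetic triangles
is modeled by a linear system on the sizes of the tiles. Sizes may be negative,
since a homothety with negative ratio preserves orientation, and a count based
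on Euler's formula shows that the solution is a tiling whatever its signs. We
attach such a system to a packing of arbitrary smooth and strictly convex
bodies. Its tiles are cut out by the common tangents at the contact points, and
its solutions are the infinitesimal motions of the packing. In~\cite{G25} the
system is solved by showing that all the terms of a determinant have the same
sign. On the torus we compare instead the area of the tiles with the area of
the torus, a device that goes back to squared rectangles~\cite{BSST40}. This
allows us to deform a packing of disks into a packing of the prototypes. Such
continuity arguments are classical, see~\cite{S92} for a related use, and
infinitesimal motions of finite packings were studied in~\cite{CGT19,D22}.

Section~\ref{sec:terminology} contains the definitions. In
Section~\ref{sec:regular} we set up the linear system and prove
Theorem~\ref{thm:main}.(3). In Section~\ref{sec:general} we pass to arbitrary
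convex bodies, and we derive results on general toroidal graphs and on the
Klein bottle. We end with two open questions.

\section{Terminology}\label{sec:terminology}

A \emph{toroidal triangulation} $T$ is a graph embedded in $\RR^2/\ZZ^2$ so
that every face is a disk bounded by a closed walk of length three. Loops and
multiple edges are allowed. If $T$ has $n$ vertices, then by Euler's formula it
has $3n$ edges and $2n$ faces. Its universal cover $T^\infty$ is an infinite
plane triangulation on which $\ZZ^2$ acts, and we write $v+\gamma$ for the image
of a vertex $v$ under $\gamma\in\ZZ^2$. From now on $T^\infty$ is simple. So $T$
is essentially 4-connected if and only if every 3-cycle of $T^\infty$ bounds a
face. Vertices, edges and faces are those of $T^\infty$, except in sums and
counts over $T$, where we take one of them in each orbit. When we write a face
as $uvw$, its vertices appear in this order counterclockwise. We fix a vertex
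$v_0$.

A \emph{convex body} is a compact convex subset of $\RR^2$ with non-empty
interior. It is \emph{smooth} if it has a single supporting line at each
boundary point, \emph{strictly convex} if its boundary contains no segment, and
\emph{regular} if it is both. For a regular body, the outer unit normal defines
an orientation preserving homeomorphism from the boundary to the unit circle.
Every convex body is a limit of regular ones in the Hausdorff
metric~\cite{Sch14}. A \emph{homothet} of $K$ is a set $p+rK$ with $r>0$.

The prototype of $v$ is denoted by $K_v$, and $K_{v+\gamma}=K_v$. We translate
it so that the origin is an interior point. Its \emph{support function}
$h_v(\nu)=\max_{z\in K_v} z\cdot\nu$ is then positive on unit vectors. Smooth
prototypes have multiplicity 2, because a smooth body occupies an angle $\pi$
around each of its boundary points.

A \emph{configuration} $X=(p,r,\omega)$ consists of a linear map
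$\omega:\RR^2\to\RR^2$, and of a point $p_v\in\RR^2$ and a real number $r_v$
for each vertex $v$, such that
\[
p_{v+\gamma}=p_v+\omega(\gamma) \quad\text{and}\quad r_{v+\gamma}=r_v
\qquad\text{for all }\gamma\in\ZZ^2.
\]
The vectors $\omega_1=\omega(1,0)$ and $\omega_2=\omega(0,1)$ are its first and
second \emph{periods}. Configurations form a vector space $\Xs$ of dimension
$3n+4$. We write $P_v=p_v+r_vK_v$.

\begin{definition}
A configuration is a \emph{weak packing} of $T$ if:
\begin{itemize}
\item $\omega$ is invertible, and $r_v\ge 0$ for every $v$;
\item $P_u\cap\inter P_v=\emptyset$ whenever $u\neq v$;
\item $P_u\cap P_v\neq\emptyset$ whenever $u$ and $v$ are adjacent.
\end{itemize}
It is a \emph{packing} if moreover every $r_v$ is positive, and $P_u$ and $P_v$
are disjoint whenever $u$ and $v$ are distinct and non-adjacent.
\end{definition}

A packing projects to a contact representation of $T$ in the flat torus
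$\RR^2/\omega(\ZZ^2)$. As $\omega$ is invertible, a bounded set meets only
finitely many sets $P_v$ of a weak packing.

Consider a packing with regular prototypes. For each edge $uv$, the bodies $P_u$
and $P_v$ have exactly one common point $z_{uv}$, and this point lies in no other
body. Let $\nu_{uv}$ be the outer unit normal of $P_u$ at $z_{uv}$, so that
$\nu_{vu}=-\nu_{uv}$. The packing is \emph{oriented} if, for every vertex $u$,
the points $z_{uv}$ appear around $P_u$ in the same counterclockwise order as
the neighbors $v$ around $u$. Equivalently, the normals $\nu_{uv}$ appear in
this order on the unit circle.

We use the following form of the circle packing theorem.

\begin{theorem}[\cite{T79,CdV91}]\label{thm:disks}
If every prototype is the unit disk, then $T$ has an oriented packing, and it is
unique up to orientation preserving similarities.
\end{theorem}

This theorem is sometimes stated for simplicial complexes only. To recover the
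general case, apply it to $T^\infty/k\ZZ^2$ for a large $k$. By uniqueness, each
element of $\ZZ^2$ acts on the resulting packing as a similarity. This
similarity commutes with two independent translations, so it is a translation.

\section{Packings of regular bodies}\label{sec:regular}

This section is devoted to the third item of Theorem~\ref{thm:main}, from which
the other two will follow.

\begin{theorem}\label{thm:regular}
If the prototypes are regular, then for every $\xi\neq0$ the triangulation $T$
has exactly one oriented packing with $\omega_1=\xi$ and $p_{v_0}=0$.
\end{theorem}

In Subsection~\ref{ssec:model} we associate a linear system $\Ls$ with an
oriented packing. In Subsection~\ref{ssec:tiling} we turn each solution of $\Ls$
into a tiling with signed sizes, and we deduce that a solution is determined by
its first period (Lemma~\ref{lem:rigid}). Subsection~\ref{ssec:limits} deals
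with limits of oriented packings (Lemma~\ref{lem:limit}). These two lemmas are
combined in Subsection~\ref{ssec:deform}.

\subsection{The linear system of a packing}\label{ssec:model}

Fix regular prototypes and an oriented packing $X$. For a face $f=uvw$, let
$\alpha(u,f)\in(0,2\pi)$ be the counterclockwise angle from $\nu_{uv}$ to
$\nu_{uw}$. Likewise $\alpha(v,f)$ goes from $\nu_{vw}$ to $\nu_{vu}$, and
$\alpha(w,f)$ from $\nu_{wu}$ to $\nu_{wv}$.

\begin{lemma}\label{lem:angles}
For every face $f=uvw$ we have $\alpha(u,f)+\alpha(v,f)+\alpha(w,f)=\pi$. In
particular, all these angles belong to $(0,\pi)$.
\end{lemma}
\begin{proof}
Starting from $\nu_{uv}$, rotate successively by $\alpha(u,f)$, $\pi$,
$\alpha(w,f)$, $\pi$, $\alpha(v,f)$ and $\pi$. This gives $\nu_{uw}$,
$\nu_{wu}$, $\nu_{wv}$, $\nu_{vw}$, $\nu_{vu}$, and finally $\nu_{uv}$ again. The
sum of the three angles of $f$ is thus congruent to $\pi$ modulo $2\pi$, and so
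it is at least $\pi$. As the packing is oriented, the angles at each vertex sum
to $2\pi$. The total over $T$ is therefore $2\pi n$. Since $T$ has $2n$ faces,
each of them receives exactly $\pi$.
\end{proof}

The unknown of our system is a configuration $Y=(q,s,\eta)\in\Xs$. We call $s_v$
the \emph{size} of $v$, and we put no condition on its sign. For each edge $uv$
we consider the equation
\begin{equation}\label{eq:edge}
(q_v-q_u)\cdot\nu_{uv}\;=\;s_u\,h_u(\nu_{uv})+s_v\,h_v(\nu_{vu}).
\end{equation}
It is unchanged if we exchange $u$ and $v$, or if we translate the edge by an
element of $\ZZ^2$. We thus obtain a system $\Ls$ of $3n$ homogeneous linear
equations, whose coefficients depend on $X$.

Equation~\eqref{eq:edge} has a geometric meaning. Define the line
\[
L_{uv}=\{z\in\RR^2 : z\cdot\nu_{uv}=q_u\cdot\nu_{uv}+s_u\,h_u(\nu_{uv})\}.
\]
Then~\eqref{eq:edge} holds if and only if $L_{uv}=L_{vu}$. For example, $Y=X$ is
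a solution, for which $L_{uv}$ is the common tangent of $P_u$ and $P_v$ at
$z_{uv}$.

\subsection{A solution of $\Ls$ defines a signed tiling}\label{ssec:tiling}

We first define one model tile for each vertex and one for each face. For a
vertex $u$, let
\[
Q_u=\{z : z\cdot\nu_{uv}\le h_u(\nu_{uv})\text{ for every neighbor $v$ of $u$}\}.
\]
By Lemma~\ref{lem:angles}, consecutive normals around $u$ make an angle smaller
than $\pi$. Hence $Q_u$ is a convex polygon circumscribed about $K_u$, with one
side for each neighbor of $u$. For a face $f=uvw$, let $c(u,f)$ be the corner of
$Q_u$ between the sides with normals $\nu_{uv}$ and $\nu_{uw}$. These corners
appear around $Q_u$ in the same counterclockwise order as the faces around $u$.

For a face $f=uvw$, the vector $\nu_{vw}$ is obtained from $\nu_{uv}$ by a
rotation of angle $\pi-\alpha(v,f)$, and similarly at $w$ and at $u$. By
Lemma~\ref{lem:angles}, these three angles of rotation belong to $(0,\pi)$ and
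sum to $2\pi$. So there is a triangle whose sides have outer normals $\nu_{uv}$,
$\nu_{vw}$ and $\nu_{wu}$ in counterclockwise order. We choose such a triangle
$\Delta_f$, the same for all faces in an orbit.

Now let $Y=(q,s,\eta)$ be a solution of $\Ls$. For a face $f$ and a vertex $u$ of
$f$, set
\[
y(u,f)=q_u+s_u\,c(u,f).
\]
If $f=uvw$, this is the intersection point of $L_{uv}$ and $L_{uw}$. The points
$y(u,f)$, $y(v,f)$ and $y(w,f)$ hence form a closed polygon whose sides lie on
$L_{uv}$, $L_{vw}$ and $L_{wu}$, in this order. Three pairwise non-parallel
vectors of the plane satisfy only one linear relation, up to a factor. This
polygon is therefore a translate of $s_f\Delta_f$ for some real number $s_f$,
which may be positive, negative or zero. We call $s_f$ the \emph{size} of $f$.

Each edge $uv$ is incident to two vertices and two faces, and each of the four
corresponding tiles has a side on $L_{uv}$. The signed lengths of these sides
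cancel, as do the sizes along a segment in~\cite{G25}. The next lemma says that
the tiles have exactly the area of the torus, whatever their signs.

\begin{lemma}\label{lem:area}
For every solution $Y=(q,s,\eta)$ of $\Ls$,
\[
\det(\eta_1,\eta_2)=\sum_{u\in V(T)}s_u^2\,\area(Q_u)
+\sum_{f\in F(T)}s_f^2\,\area(\Delta_f).
\]
\end{lemma}
\begin{proof}
We use a $\ZZ^2$-invariant cell decomposition of the plane containing
$T^\infty$. It has a node $(u,f)$ in each face $f$ near each vertex $u$ of $f$,
and three kinds of cells.
\begin{itemize}
\item For each vertex $u$, a cell bounded by the nodes $(u,f)$, in the order of
the faces around $u$.
\item For each face $f=uvw$, a cell bounded by $(u,f)$, $(v,f)$ and $(w,f)$.
\item For each edge $uv$, with incident faces $f$ and $f'$, a cell bounded by
$(u,f)$, $(v,f)$, $(v,f')$ and $(u,f')$.
\end{itemize}
Map each node $(u,f)$ to $y(u,f)$, and each side of a cell to a straight
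segment. We have $y(u+\gamma,f+\gamma)=y(u,f)+\eta(\gamma)$. So we can extend
this map over the cells to a piecewise linear map $\phi:\RR^2\to\RR^2$ such that
$\phi(x+\gamma)=\phi(x)+\eta(\gamma)$ for all $\gamma\in\ZZ^2$. The difference
$\phi-\eta$ is periodic, and by Stokes' formula the integral of $\det D\phi$ over
$\RR^2/\ZZ^2$ equals $\det(\eta_1,\eta_2)$.

On the other hand, the integral of $\det D\phi$ over a cell is the signed area
enclosed by the image of its counterclockwise boundary. For the cell of a vertex
$u$, this image is the counterclockwise boundary of $Q_u$, multiplied by $s_u$
and translated. It encloses the signed area $s_u^2\area(Q_u)$. In the same way,
the cell of a face $f$ contributes $s_f^2\area(\Delta_f)$. The four nodes of the
cell of an edge $uv$ are mapped to the line $L_{uv}=L_{vu}$, so this cell
contributes zero. Summing over the cells of the torus gives the result.
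\end{proof}

\begin{lemma}\label{lem:rigid}
The only solution of $\Ls$ with $\eta_1=0$ and $q_{v_0}=0$ is $Y=0$.
\end{lemma}
\begin{proof}
If $\eta_1=0$, Lemma~\ref{lem:area} shows that all the sizes $s_u$ and $s_f$
vanish. From $s_u=0$ we get $y(u,f)=q_u$. From $s_f=0$ we then get $q_u=q_v=q_w$
for every face $f=uvw$. As $T^\infty$ is connected, $q$ is constant, and hence
zero. This implies $\eta=0$.
\end{proof}

\subsection{Limits of oriented packings}\label{ssec:limits}

We need the following separation property.

\begin{lemma}\label{lem:link}
Consider an oriented packing with regular prototypes, and two distinct
non-adjacent vertices $u$ and $v$. Every path from $\inter P_u$ to $\inter P_v$
meets $P_x$ for some neighbor $x$ of $u$.
\end{lemma}
\begin{proof}
Draw each edge $xy$ as the union of the segments $p_xz_{xy}$ and $z_{xy}p_y$.
This drawing is periodic and has no crossing, so it defines an embedding of $T$
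in the torus $\RR^2/\omega(\ZZ^2)$. Since the packing is oriented, this embedding
has the same $2n$ facial walks as $T$. The complement of a thin neighborhood of
the drawing thus has $2n$ boundary circles, and Euler characteristic
$0-(n-3n)=2n$. So it consists of $2n$ disks, and each facial walk bounds one of
them.

Back in the plane, the cycle formed by the neighbors of $u$ is therefore drawn as
a Jordan curve with $p_u$ inside and $p_v$ outside. This curve is contained in
the bodies of the neighbors of $u$, so it avoids $\inter P_u$ and $\inter P_v$.
It hence separates these two sets.
\end{proof}

In the next lemma the limit prototypes are arbitrary convex bodies. The argument
that rules out points is the one used in the plane in~\cite{GLP12,FSS18}.

\begin{lemma}\label{lem:limit}
Let $(K^m_v)_{m\ge1}$ be regular prototypes converging to prototypes $K_v$. For
each $m$, let $X^m$ be an oriented packing for the prototypes $K_v^m$, with
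$\omega_1=\xi$ and $p_{v_0}=0$. Then a subsequence of $(X^m)$ converges to a weak
packing $X$ for the prototypes $K_v$. If these prototypes have multiplicity 2, or
if they have multiplicity 3 and $T$ is essentially 4-connected, then $X$ is a
packing.
\end{lemma}
\begin{proof}
Let $\rho_m=\max_v r_v^m$. In the configuration $X^m/\rho_m$ the bodies have
bounded diameter, and adjacent bodies meet. Following a fixed path from $v_0$ to
$v$, we see that the point of each given vertex $v$ stays bounded. Taking
$v=v_0+(1,0)$ and $v=v_0+(0,1)$, we see that the periods stay bounded too. So a
subsequence of $X^m/\rho_m$ converges to a configuration $X'=(p',r',\omega')$,
with sets $P'_v$.

Adjacent sets still meet in $X'$. A point of $\inter P'_v$ has a neighborhood
that lies in the body of $v$ in $X^m/\rho_m$ for all large $m$, so no other set
$P'_u$ contains this point. Some vertex $v$ has $r'_v=1$, and $P'_v$ contains a
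disk of some radius $c>0$. The translates $P'_v+\omega'(\gamma)$ have disjoint
interiors, so $|\omega'(\gamma)|\ge 2c$ for all non-zero $\gamma\in\ZZ^2$. Hence
$\omega'(\ZZ^2)$ is a discrete group of rank two, and $\omega'$ is invertible.
Thus $X'$ is a weak packing. As $\xi/\rho_m$ tends to $\omega'_1\neq0$, the
numbers $\rho_m$ have a positive finite limit. So $X^m$ converges along our
subsequence to a positive multiple $X$ of $X'$, which is a weak packing.

Assume now one of the two conditions on the multiplicity.

\begin{claim}\label{cl:points}
In $X$, every $r_v$ is positive.
\end{claim}
\begin{proof}
Otherwise, let $H$ be a connected component of the subgraph induced by the
vertices with $r_v=0$. All the vertices of $H$ are represented by the same point
$z$, so $H$ is finite. Let $N$ be the set of vertices outside $H$ that have a
neighbor in $H$. Each of them is represented by a homothet of its prototype, and
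this homothet contains $z$.

The vertices of $H$, together with their incident open edges and open faces, form
a bounded connected open set. The boundary of this set lies in the finite
subgraph induced by $N$. So the set is a bounded face of this subgraph, and some
cycle with vertices in $N$ surrounds $H$. This cycle has length at least 3
because $T^\infty$ is simple, and at least 4 if $T$ is essentially 4-connected.
In both cases its length exceeds the multiplicity, a contradiction.
\end{proof}

\begin{claim}\label{cl:extra}
In $X$, distinct non-adjacent vertices have disjoint bodies.
\end{claim}
\begin{proof}
Suppose that $z\in P_u\cap P_v$ for two such vertices. By Claim~\ref{cl:points},
and since the multiplicity is at most 3, at most one other body contains $z$. Let
$B$ be an open disk centered at $z$ that meets only the bodies containing $z$. We
look for a path in $B$, from $\inter P_u$ to $\inter P_v$, that meets no body
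other than $P_u$ and $P_v$.

If no third body contains $z$, a segment will do. Suppose that a third body $P_x$
contains $z$, necessarily on its boundary. Let $\psi$ be the homothety with center
$p_x$ and ratio $1+\epsilon$, where $\epsilon>0$ is small enough to have
$\psi(z)\in B$. Note that $\psi(z)\notin P_x$. Choose $a\in B\cap\inter P_u$ and
$b\in B\cap\inter P_v$ so close to $z$ that the segment $\psi(a)\psi(b)$ lies in
$B\setminus P_x$. The points $a$ and $b$ are outside $P_x$, and a ray from $p_x$
that has left $P_x$ does not enter it again. So the polygonal path
$a,\psi(a),\psi(b),b$ lies in $B\setminus P_x$, as required.

This path is compact, and it avoids the bodies of the finitely many neighbors of
$u$. For large $m$ in our subsequence, it therefore joins $\inter P^m_u$ to
$\inter P^m_v$ while avoiding the bodies of these neighbors in $X^m$. This
contradicts Lemma~\ref{lem:link}.
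\end{proof}

By these two claims, $X$ is a packing.
\end{proof}

\subsection{Deforming disks into the prototypes}\label{ssec:deform}

We now prove Theorem~\ref{thm:regular}.

\medskip
\begin{proof}
Let $D$ be the unit disk centered at the origin. For $t\in[0,1]$, consider the
Minkowski sum $K_v^t=(1-t)D+tK_v$, with support function $h_v^t$. A sum of convex
bodies is smooth if one of the summands is smooth, and it is strictly convex if
both are. So the prototypes $K_v^t$ are regular.

Let $\Xs_\xi$ be the affine subspace of $\Xs$ defined by $\omega_1=\xi$ and
$p_{v_0}=0$. It has dimension $3n$. Let $\Ss$ be the set of pairs
$(t,X)\in[0,1]\times\Xs_\xi$ such that $X$ is an oriented packing for the
prototypes $K_v^t$. We show that the number of points of $\Ss$ above $t$ does not
depend on $t$.

\paragraph{The contact equations.}
Consider an edge $uv$, and a configuration with $r_u,r_v>0$ and $p_u\neq p_v$.
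Let $C=r_uK_u^t+(-r_v)K_v^t$, and define
\[
g_{uv}(t,X)=\max_{|\nu|=1}\ \frac{(p_v-p_u)\cdot\nu}{r_uh_u^t(\nu)+r_vh_v^t(-\nu)}.
\]
The denominator is the support function of $C$. So $g_{uv}$ is the number
$\lambda>0$ such that $p_v-p_u$ lies on the boundary of $\lambda C$. The bodies
$P_u$ and $P_v$ meet if and only if $p_v-p_u\in C$, and their interiors meet if
and only if $p_v-p_u\in\inter C$. Hence they touch without overlapping if and
only if $g_{uv}=1$.

The maximum is attained at the outer normal of $\lambda C$ at $p_v-p_u$. This
normal is unique because $C$ is smooth, and so it depends continuously on
$(t,X)$. When $g_{uv}=1$, it is the contact normal $\nu_{uv}$. Since the maximizer
is unique, $g_{uv}$ is differentiable in $X$, and its differential is obtained by
keeping $\nu$ fixed (Danskin's theorem~\cite{Dan67}). In particular, this
differential is continuous in $(t,X)$. When $g_{uv}=1$, its value on
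$Y=(q,s,\eta)$ is
\begin{equation}\label{eq:diff}
\frac{(q_v-q_u)\cdot\nu_{uv}-s_uh_u^t(\nu_{uv})-s_vh_v^t(\nu_{vu})}
{r_uh_u^t(\nu_{uv})+r_vh_v^t(\nu_{vu})}.
\end{equation}

\paragraph{The projection $\Ss\to[0,1]$ is a local homeomorphism.}
Let $(t,X)\in\Ss$. Near this point, $\Ss$ is exactly the solution set of the $3n$
equations $g_{uv}=1$. Indeed, consider a solution close to $(t,X)$. Its map
$\omega$ is invertible, its numbers $r_v$ are positive, and its adjacent bodies
touch without overlapping. Up to periodicity, only finitely many pairs of
non-adjacent bodies can come close to each other. These pairs are at positive
distance in $X$, so they remain disjoint. Finally, the normals around each vertex
are distinct in $X$ and vary continuously, so their cyclic order is preserved.

By~\eqref{eq:diff}, the kernel of the differential of $(g_{uv})_{uv\in E(T)}$ on
$\Xs_\xi$ consists of the solutions of $\Ls$ with $\eta_1=0$ and $q_{v_0}=0$. It
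is trivial by Lemma~\ref{lem:rigid}. There are $3n$ equations and $3n$ unknowns,
so this differential is invertible. By the implicit function theorem, $\Ss$ is
near $(t,X)$ the graph of a continuous function, defined on a neighborhood of $t$
in $[0,1]$.

\paragraph{The set $\Ss$ is compact.}
Consider a sequence $(t_m,X^m)$ in $\Ss$. We may assume that $t_m$ tends to some
$t$. The prototypes $K_v^t$ are smooth, so they have multiplicity 2. By
Lemma~\ref{lem:limit}, a subsequence of $(X^m)$ converges to a packing
$X\in\Xs_\xi$ for these prototypes. The contact normals of $X^m$ converge to those
of $X$, which are distinct around each vertex. So $X$ is oriented, and
$(t,X)\in\Ss$.

\medskip
A local homeomorphism from a compact metric space to $[0,1]$ has finite fibers,
all of the same cardinality. By Theorem~\ref{thm:disks} the fiber above $t=0$ has
exactly one point, since the conditions $\omega_1=\xi$ and $p_{v_0}=0$ determine
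the similarity. The same thus holds above $t=1$.
\end{proof}

\section{Packings of arbitrary convex bodies}\label{sec:general}

We can now complete the proof of Theorem~\ref{thm:main}.

\medskip
\begin{proof}
Item (3) is Theorem~\ref{thm:regular}. For items (1) and (2), choose regular
prototypes $K_v^m$ converging to $K_v$. For each $m$, Theorem~\ref{thm:regular}
provides an oriented packing with $\omega_1=\xi$ and $p_{v_0}=0$.
Lemma~\ref{lem:limit} then gives a weak packing for the prototypes $K_v$, with
first period $\xi$. It is a packing under the hypotheses of~(2).
\end{proof}

To deduce Theorem~\ref{thm:triangles}, it suffices to check that a triangle
$\Delta$ has multiplicity at most 3. Near any of its points $z$, a homothet of
$\Delta$ contains a translate of one of the three corners of $\Delta$, with apex
at $z$. Among four homothets containing $z$, two contain the same corner there,
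and so their interiors meet. Theorem~\ref{thm:main}.(2) thus applies, with every
prototype equal to $\Delta$.

For shapes of multiplicity 2, no assumption on the graph is needed.

\begin{corollary}
Let $K$ be a smooth convex body, or a regular $k$-gon with $k=5$ or $k\ge7$. Every
simple graph that embeds in the torus has a contact representation with homothets
of $K$ in a flat torus.
\end{corollary}
\begin{proof}
We first check that $K$ has multiplicity 2. We have seen this for smooth bodies.
For $k\ge7$, the angles of $K$ exceed $2\pi/3$. For $k=5$, a side and two corners
occupy an angle $\pi+6\pi/5>2\pi$. Two corners with the same apex and disjoint
interiors differ by a rotation of at least $4\pi/5$, so three corners do not fit
either.

Let $G$ be a simple graph embedded in the torus. By adding paths through new
vertices, we may assume that $G$ has an edge and that its faces are disks. In each
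face, add one vertex for each edge of the boundary walk, adjacent to both ends of
this edge, and one vertex for each corner, adjacent to the vertex of this corner.
Join these new vertices into a cycle, and join all of them to a last vertex in the
middle of the face. We obtain a simple toroidal triangulation with $G$ as an
induced subgraph. It has a packing by Theorem~\ref{thm:main}.(2), and we keep only
the bodies of the vertices of $G$.
\end{proof}

Uniqueness also allows us to treat the other closed flat surface. Let $R$ be the
reflection in the horizontal axis. If $R\Delta=\Delta$, then homothets of $\Delta$
are well defined in a flat Klein bottle whose glide reflections have horizontal
axes. As for the torus, essential 4-connectivity refers to the universal cover.

\begin{corollary}
Let $\Delta$ be a triangle with $R\Delta=\Delta$. Every essentially 4-connected
triangulation of the Klein bottle has a contact representation with homothets of
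$\Delta$ in a flat Klein bottle.
\end{corollary}
\begin{proof}
The deck group of the universal cover is generated by an orientation reversing
element $\sigma$ and an orientation preserving element $\tau$, with
$\sigma\tau\sigma^{-1}=\tau^{-1}$. The subgroup generated by $\sigma^2$ and $\tau$
is isomorphic to $\ZZ^2$, and the quotient by this subgroup is an essentially
4-connected toroidal triangulation $T$. We let $\sigma^2$ correspond to the first
period, and we take $\xi=(1,0)$.

Choose regular bodies $K^m$ converging to $\Delta$, with $RK^m=K^m$. This symmetry
can be ensured by replacing $K^m$ with $(K^m+RK^m)/2$. Let $(P_v^m)$ be the
oriented packing of $T$ given by Theorem~\ref{thm:regular} when every prototype is
$K^m$. Both $R$ and $\sigma$ reverse the orientation, $\sigma$ commutes with
$\sigma^2$, and $R\xi=\xi$. So $(RP^m_{\sigma^{-1}v})$ is also an oriented packing
of $T$ with first period $\xi$. By uniqueness, there is a vector $c_m$ such that
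$P^m_{\sigma v}=RP^m_v+c_m$ for all $v$.

By Lemma~\ref{lem:limit}, a subsequence converges to a packing $(P_v)$ with
homothets of $\Delta$. It satisfies $P_{\sigma v}=RP_v+c$ for some vector $c$. The
square of the isometry $z\mapsto Rz+c$ is the translation by $\xi$, so this
isometry is a glide reflection. The element $\tau$ acts as a non-zero translation,
which is vertical since $\sigma\tau\sigma^{-1}=\tau^{-1}$. The quotient of the plane
by these two isometries is a flat Klein bottle, and the packing projects to the
required representation.
\end{proof}

\section{Conclusion}

For regular prototypes, Theorem~\ref{thm:main} describes all the oriented packings
of a toroidal triangulation. Up to translation and scaling, there is exactly one
for each direction of the first period. For disks these packings are rotations of
one another, whereas for other shapes the torus may change with the direction. When
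$T$ has a single vertex, with prototype $K$, we recover the classical fact that
every boundary point of $K+(-K)$ is a corner of an inscribed affine regular
hexagon.

Two questions on triangles are left open here. Every planar graph is the
intersection graph of homothetic triangles~\cite{GLP19}, and it is natural to ask
for the same result on the torus. The planar proof removes the points shared by
three triangles starting from the highest one, and a periodic packing has no
highest point. Also, Gon\c{c}alves and L\'ev\^eque~\cite{GL14} suggest extending to
the torus the correspondence between Schnyder woods and contact representations
with arbitrary triangles. Theorem~\ref{thm:triangles} produces representations, but
it does not say which toroidal Schnyder woods can be realized in this way.

\end{document}
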